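# Exact bounds on the defect density from the two-point correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the density of kinks, domain lines or domain walls in $Z_2$-symmetric $\phi^4$ theory lies between two explicit functionals that are linear in two-point functions. The bounds hold in every dimension and at any coupling, for homogeneous classical ensembles and for quantum states with a momentum cutoff. They involve no Gaussian approximation, fit or calibration. They coincide for isolated flat defects at rest, and their gap is quadratic in the wall curvature. The same gap bounds the error in the factorisation of the correlator into a defect distribution and a kink form factor, which Rajantie and Tranberg found numerically. For an overdamped quench we prove that the relative gap vanishes on average at late times.

## 1. Introduction

A phase transition that breaks a discrete symmetry leaves behind domains of different vacua, separated by topological defects [1]. In a classical simulation these can be counted one configuration at a time. Schwinger–Dyson and 2PI methods evolve only correlation functions, so the defect density has to be inferred from those.

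The usual formula counts the zeros of a Gaussian field [2,3], and fails once non-linear defects have formed [4]. Rajantie and Tranberg [5] went beyond it. Their simulations in one, two and three dimensions showed that the correlator is close to a product of a distribution factor and a kink form factor. They fitted the first factor with four constants per dimension, calibrated by direct counting, and could then extract the density from a one-parameter fit.

The physics behind this is related to Porod's law for sharp interfaces [6] and to Ruland's convolution model of diffuse ones [7]. Later work has examined defect signatures in inhomogeneous 2PI evolution [8] and in the spectrum of $|\phi|$ [9]. These methods presuppose well-formed defects. To our knowledge, none of them can verify that assumption from the correlator or bound the error of the count.

On the mathematical side, the energy bounds the wall area from above [10]. It converges to tension times area, counted with multiplicity, in the thin-wall limit with bounded diffuse Willmore energy. This was proved in two and three dimensions in [11] and recently in all dimensions in [12]. These are limit theorems, and give no error bar for a given state. Closest to our method are the higher-order functional that Gallay and Pelinovsky showed to be locally minimised by the one-dimensional kink [13], and curvature estimates for static solutions based on Modica's inequality (see [14] and references therein).

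In this paper we find a quartic functional that vanishes on the kink and is a sum of squares for arbitrary fields in any dimension. The equation of motion reduces it to two-point functions. It gives a lower bound on the defect density to match the known upper bound, and a proof of the factorisation in [5] with an explicit error.

We define the model and the density in section 2, state the bounds in section 3 and derive them in section 4. In section 5 we compare with direct counting, examine the accuracy and treat a quench. Section 6 concludes.

## 2. Setup, states and defect density

We use the model of [5] in $D$ spatial dimensions. The field is measured in units of its vacuum value $v$, and lengths and times in units of the kink thickness $d$. Then

$$
\ddot\phi+\Gamma\dot\phi=f,\qquad f=\Delta\phi-V'(\phi),\qquad V=\tfrac12(1-\phi^2)^2 .
\tag{2.1}
$$

The kink is $\tanh x$, with tension $4/3$. We write

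$$
p=|\nabla\phi|,\qquad g=1-\phi^2,\qquad g_+=\max(g,0).
$$

A *state* is a translation-invariant probability distribution of $C^2$ fields, on $\mathbb R^D$ or in a periodic box. We assume that $\phi$, $\nabla\phi$ and $\nabla^2\phi$ have finite moments of all orders. Translation invariance makes the average of a divergence vanish.

This definition covers the quantum theory in a box with a sharp momentum cutoff. The operators $\phi(x)$ commute at equal times, so a density matrix assigns a probability distribution to smooth field configurations. In that case $v$ and $d$ refer to the bare potential.

Let $n(c)$ be the mean area per unit volume of the level set $\phi=c$. For $D=1$ it is the number of crossings per unit length. We define the defect density by averaging over the levels between the two vacua:

$$
n=\frac34\int_{-1}^1(1-c^2)\,n(c)\,dc=\frac34\langle g_+\,p\rangle .
\tag{2.2}
$$

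The second equality is the coarea formula. A flat monotone wall joining the two vacua contributes exactly its area, whatever its profile. Section 5.1 compares (2.2) with the count used in [5].

## 3. The correlator bounds in any dimension

Let $G(k)$ and $\Pi(k)$ be the equal-time momentum-space correlators of $\phi$ and $\dot\phi$. We abbreviate $\int_k=\int d^Dk/(2\pi)^D$, which becomes a sum in a box. Define

$$
F(k)=\tfrac12\left(\partial_t^2+\Gamma\partial_t\right)G(k)-\Pi(k).
\tag{3.1}
$$

From these two-point functions we form two numbers:

$$
E=\frac12-\frac14\int_k\Big[(2-k^2)\,G+F\Big],
\tag{3.2}
$$

$$
Q=1-\int_k\Big[\Big(1+\frac76k^2+\frac5{12}k^4\Big)G+\Big(\frac12+\frac53k^2\Big)F\Big].
\tag{3.3}
$$

The evolution may be the classical equation (2.1), or the exact Heisenberg evolution of the cutoff quantum theory with $\Gamma=0$.

**Theorem 1 (counting).** *In every state and every dimension, $Q\ge0$ and*

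$$
\boxed{\;E-\tfrac34\,Q\;\le\;\tfrac43\,n\;\le\;E\;}
\tag{3.4}
$$

*Moreover,*

$$
\Big|\tfrac43\,n-\int_k k^2G\Big|\le\Big(\tfrac32\,Q\int_k k^2G\Big)^{1/2}.
\tag{3.5}
$$

The upper bound in (3.4) is the Bogomolny inequality [10], since $E$ turns out to be the gradient plus potential energy density. The lower bound is the new part.

The same number $Q$ controls the shape of the correlator. The kink form factor of [5] is

$$
G_{\rm kink}(k)=\hat\rho(k)^2,\qquad \hat\rho(k)=\frac{\pi k/2}{\sinh(\pi k/2)} .
$$

Let $\rho$ be the kernel on $\mathbb R^D$ with Fourier transform $\hat\rho(|k|)$. Let $G_{\rm sgn}$ be the correlator of $\operatorname{sgn}\phi$, which depends only on the arrangement of the domains.

**Theorem 2 (factorisation).** *In every state and every dimension,*

$$
\big\langle(\phi-\rho*\operatorname{sgn}\phi)^2\big\rangle\le100\,Q .
\tag{3.6}
$$

*Consequently*

$$
\int_k\Big(\sqrt{G}-\sqrt{G_{\rm sgn}\,G_{\rm kink}}\Big)^2\le100\,Q .
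\tag{3.7}
$$

If the spectra have singular parts, (3.7) refers to their densities with respect to a common measure.

Neither theorem assumes that the field consists of defects. One computes $Q/E$ from the correlators. If it is small, the density is fixed to relative accuracy $\frac34Q/E$, and the error in (3.7) is small compared with $n$.

## 4. Analytical procedure

### 4.1 Reduction to two-point functions

By (2.1), $F$ is the real part of the Fourier transform of $\langle\phi(x)f(y)\rangle$. Let $H$ be the same quantity for $\langle\phi(x)\phi^3(y)\rangle$. Then

$$
2H=(2-k^2)\,G-F .
\tag{4.1}
$$

In the quantum theory the Heisenberg equation contains $f$ projected below the cutoff. The projector has no effect here, because the other factor $\phi$ has no modes above the cutoff. So (4.1) is exact there too.

We have $\langle\phi^4\rangle=\int_kH$ and, after an integration by parts, $3\langle\phi^2p^2\rangle=\int_kk^2H$. Substituting (4.1) shows that (3.2) and (3.3) are

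$$
E=\tfrac12\langle p^2+g^2\rangle,\qquad
Q=\Big\langle\tfrac54(\Delta\phi)^2+(10\phi^2-4)\,p^2+g^2\Big\rangle .
\tag{4.2}
$$

The rest of this section uses only (4.2).

### 4.2 A sum of squares

Let $\chi$ be $\phi$ clipped to the interval $[-1,1]$. Let $\nu=\nabla\phi/p$, with $\nu=0$ where $p=0$, and write $\phi_{\nu\nu}=\nu\cdot\nabla^2\phi\,\nu$. Set

$$
a=4\chi p+2\chi(1-\chi^2),\qquad
M=\nabla^2\phi+2\chi p\,\nu\otimes\nu,\qquad
N=\Delta\phi+\tfrac13a,\qquad w=p-g,
$$

and define

$$
J=|\nabla^2\phi|^2+\tfrac32(\Delta\phi)^2+(20\phi^2-8)p^2+2g^2+\nabla\cdot(a\nabla\phi).
$$

The vector field $a\nabla\phi$ is locally Lipschitz with integrable derivative, so its divergence averages to zero. Also $\langle|\nabla^2\phi|^2\rangle=\int_kk^4G=\langle(\Delta\phi)^2\rangle$. Therefore

$$
\langle J\rangle=2Q .
\tag{4.3}
$$

We claim that, almost everywhere,

$$
J=|M|^2+\tfrac32N^2+
\begin{cases}
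\big(2-\tfrac23\phi^2+4p\big)\,w^2, & |\phi|<1,\\[3pt]
\big(20\phi^2-\tfrac{44}3\big)\,p^2+2g^2, & |\phi|\ge1 .
\end{cases}
\tag{4.4}
$$

To see this, expand the two squares:

$$
|M|^2=|\nabla^2\phi|^2+4\chi p\,\phi_{\nu\nu}+4\chi^2p^2,\qquad
\tfrac32N^2=\tfrac32(\Delta\phi)^2+a\Delta\phi+\tfrac16a^2 .
$$

For $|\phi|<1$ we have $a=2\phi(2p+g)$. Since $\nabla p\cdot\nabla\phi=p\,\phi_{\nu\nu}$,

$$
\nabla\cdot(a\nabla\phi)=a\Delta\phi+4\phi p\,\phi_{\nu\nu}+(4p+2-6\phi^2)p^2 .
$$

All second derivatives cancel in $J-|M|^2-\frac32N^2$. What remains is

$$
(10\phi^2-6)p^2+4p^3+2g^2-\tfrac23\phi^2(2p+g)^2=\big(2-\tfrac23\phi^2+4p\big)(p-g)^2,
$$

as one checks by substituting $\phi^2=1-g$.

For $|\phi|>1$ we have $a=4\chi p$ and $\nabla\cdot(a\nabla\phi)=a\Delta\phi+4\chi p\,\phi_{\nu\nu}$. The remainder is then $(20\phi^2-8-4-\frac83)p^2+2g^2$. On the set $|\phi|=1$, both $\nabla\phi$ and $\nabla^2\phi$ vanish almost everywhere, and so do both sides of (4.4). This proves the claim.

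We record two consequences:

$$
\begin{aligned}
|\phi|<1:&\qquad J\ge\tfrac32N^2+\tfrac43w^2,\qquad N=f+\tfrac43\phi w,\\
|\phi|\ge1:&\qquad J\ge\tfrac32N^2+\tfrac{16}3p^2+2g^2 .
\end{aligned}
\tag{4.5}
$$

### 4.3 Proof of Theorem 1

Put $W=p^2+g^2-2g_+p$. It equals $w^2$ for $|\phi|<1$ and $p^2+g^2$ otherwise. By (4.5), $0\le W\le\frac34J$. By (2.2) and (4.2), $\langle W\rangle=2E-\frac83n$. Hence

$$
0\le2E-\tfrac83n\le\tfrac32Q,
$$

which gives (3.4) and $Q\ge0$.

For (3.5), note that $\int_kk^2G-\frac43n=\langle p\,(p-g_+)\rangle$ and $(p-g_+)^2\le W$. The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.4 Proof of Theorem 2

Euler's product for $\sinh$ gives

$$
\hat\rho(k)=\prod_{j\ge1}\big(1+k^2/4j^2\big)^{-1}.
$$

We remove these factors one at a time, sharpening the wall at each step. Set

$$
B_j=(1-\Delta/4j^2)^{-1},\qquad K_j=B_1\cdots B_j .
$$

Each of these operators is a convolution with a probability measure.

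**Sharpening the wall.** Let $P_0(\phi)=\phi$, and for $j\ge1$ let

$$
P_j(\phi)=\kappa_j\int_0^\phi(1-c^2)_+^j\,dc,\qquad \kappa_j=\frac{(2j+1)!!}{(2j)!!}.
$$

Then $P_j(\pm1)=\pm1$, and $P_j\to\operatorname{sgn}$ boundedly as $j\to\infty$. With $\kappa_0=1$, on $[-1,1]$ we have

$$
P_j-P_{j-1}=\frac{\kappa_{j-1}}{2j}\,\phi\,g^j=-\frac1{4j^2}\,g\,(gP_{j-1}')' .
$$

The first equality follows by differentiating in $\phi$, and the second is direct. For any $P$ with Lipschitz derivative, the chain rule gives

$$
\Delta P(\phi)=g\,(gP')'+P'f+P''(p^2-g^2).
\tag{4.6}
$$

Combining these relations,

$$
(1-\Delta/4j^2)\,P_{j-1}(\phi)=P_j(\phi)-r_j ,
$$

where

$$
r_j=\frac1{4j^2}\Big[P_{j-1}'f+P_{j-1}''(p^2-g^2)\Big]\qquad\text{for }|\phi|<1 .
$$

For $|\phi|\ge1$ we have $r_1=\chi-\phi+\frac14\Delta\phi$ and $r_j=0$ for $j\ge2$. Iterating $m$ times yields

$$
\delta_m:=\phi-K_mP_m(\phi)=-\sum_{j=1}^mK_jr_j .
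\tag{4.7}
$$

**Bounding the remainders.** Let $\beta_j=(2j-1)!!/(2j)!!$, with $\beta_0=1$. These numbers decrease, and

$$
\kappa_{j-1}=2j\beta_j,\qquad \sum_{j\ge0}\beta_jz^j=(1-z)^{-1/2},\qquad \sum_{j\ge1}\frac{\beta_j}{j}=2\ln2 .
$$

For $|\phi|<1$ it follows that

$$
\sum_j\frac{|P_{j-1}'|}{4j^2}\le\ln2,\qquad
\sum_j\frac{|P_{j-1}''|}{4j^2}\le|\phi|\sum_{j\ge2}\beta_{j-2}\,g^{j-2}\le1 .
$$

Now use $|p^2-g^2|\le2g|w|+w^2$ and $|f|\le|N|+\frac43|\phi w|$. We obtain $\sum_j|r_j|\le u_1+u_2$, where

$$
(u_1,u_2)=
\begin{cases}
\big(0.7|N|+2.2|w|,\;w^2\big), & |\phi|<1,\\[2pt]
\big(\tfrac12|g|+\tfrac14|N|+\tfrac13p,\;0\big), & |\phi|\ge1 .
\end{cases}
$$

By (4.5) and Cauchy–Schwarz, $u_1^2\le4J$ and $u_2\le\frac34J$. Thus

$$
\langle u_1^2\rangle\le8Q,\qquad \langle u_2\rangle\le\tfrac32Q .
$$

**Summing the series.** With $\Sigma_j=r_1+\dots+r_j$, summation by parts gives

$$
\sum_{j\le m}K_jr_j=K_m\Sigma_m+\sum_{j<m}(K_j-K_{j+1})\Sigma_j,\qquad
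K_j-K_{j+1}=\frac{(1-B_1)B_2\cdots B_{j+1}}{(j+1)^2}.
$$

The kernel of $K_j-K_{j+1}$ has total variation at most $2/(j+1)^2$. Hence $|\delta_m|\le U_1+U_2$, where $U_i$ is the convolution of $u_i$ with a positive measure of mass at most $1+2(\pi^2/6-1)<2.3$.

Since $|K_mP_m(\phi)|\le1$, we also have $|\delta_m|\le2+(|\phi|-1)_+$. Together these bounds imply

$$
|\delta_m|\le U_1+\min(U_2,2)+(|\phi|-1)_+ .
$$

Here $\min(U_2,2)^2\le2U_2$, and $(|\phi|-1)_+^2\le J/8$ by (4.5). Taking root mean squares,

$$
\langle\delta_m^2\rangle^{1/2}\le\Big(2.3\sqrt8+\sqrt{6.9}+\tfrac12\Big)\sqrt Q\le10\sqrt Q .
$$

As $m\to\infty$, $K_mP_m(\phi)\to\rho*\operatorname{sgn}\phi$ in mean square, by dominated convergence in field space and in momentum space. This proves (3.6).

Finally, the spectral matrix of the pair $(\phi,\rho*\operatorname{sgn}\phi)$ is non-negative at every $k$. The spectrum of their difference is therefore at least the integrand of (3.7). ∎

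## 5. Calibration and accuracy

### 5.1 Comparison with direct counting

The benchmark in [5] is the volume fraction in which the field is near zero, divided by the corresponding width of a kink. For a threshold $0<c<1$ it is

$$
n_c=\frac{\Pr(|\phi|<c)}{2\operatorname{artanh}c}.
$$

**Proposition.** *In every state, $|n_c-n|\le C_c\sqrt{EQ}$, where $C_c$ depends only on $c$.*

*Proof.* Let

$$
h(\phi)=\frac{\mathbf 1_{|\phi|<c}}{2\operatorname{artanh}c}-\frac34g_+^2,\qquad\text{so that}\qquad\int_{-1}^1\frac hg\,d\phi=0 .
$$

Define $P$ by $gP'=\int_{-1}^\phi h/g$ on $(-1,1)$, and $P'=0$ elsewhere. The integral is $O(g^2)$ at both ends, so $P'$ is Lipschitz and $|P'|\le C_cg_+$. Since $g(gP')'=h$, averaging (4.6) and using (4.5) gives

$$
|\langle h\rangle|\le C_c\big\langle\mathbf 1_{|\phi|<1}\big(g|f|+(p+g)|w|\big)\big\rangle\le C_c\sqrt{EQ}.
$$

Also $n_c-n=\langle h\rangle-\frac34\langle g_+w\rangle$, and the last term is at most a constant times $\sqrt{EQ}$. ∎

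So when $Q\ll E$, the count is independent of the threshold, as observed in [5], and (3.4) reproduces it without calibration.

### 5.2 The width of the bounds

**Moving walls.** For the profile $\tanh\gamma x$, direct integration gives, per unit area,

$$
E=\tfrac23\big(\gamma+\gamma^{-1}\big),\qquad Q=\frac4{3\gamma}\big(\gamma^2-1\big)^2 .
$$

The two bounds in (3.4) coincide for a wall at rest. For a Lorentz-contracted wall, their gap is of fourth order in the speed.

**Curved walls.** Take a homogeneous ensemble of smooth domain boundaries, such that every point within a distance $L\gg1$ of them has a unique nearest boundary point. Let $u$ be the signed distance. Put $\phi=\tanh u$ for $|u|<L/4$, and cut off $1-|\phi|$ smoothly between $L/4$ and $L/2$. In the inner region $w=0$, and (4.4) becomes

$$
J=\operatorname{sech}^4u\,\Big(|\nabla^2u|^2+\tfrac32(\Delta u)^2\Big),\qquad|\nabla^2u|=O(1/L).
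$$

The cutoff region contributes $O(e^{-L})$ per unit area. Hence $Q/E=O(L^{-2})$ in general, and $Q/E=O(e^{-L})$ for kinks in one dimension. No assumption about the statistics of the network is needed.

**Fluctuations.** Small fluctuations about a vacuum, with spectrum $G_{\rm fl}$, contribute

$$
\tfrac14\int_k(k^2+4)(5k^2+4)\,G_{\rm fl}
$$

to $Q$ at quadratic order. The bounds always hold, but they are narrow only if this is small compared with $n$. For quantum vacuum fluctuations with cutoff $\Lambda\gtrsim1$, the contribution is of order $\hbar\Lambda^{D+3}/(v^2d^{D-1})$.

**Limits on improvement.** The state $\phi\equiv0$ has $n=0$, $E=\frac12$ and $Q=1$. The coefficient $\frac34$ in (3.4) therefore cannot be lowered below $\frac12$.

Some input beyond the equal-time $G$ is also necessary. A dilute wall network has $\langle\phi^2\rangle\approx1$ and $\langle p^2\rangle\approx\frac43n$. In the centred Gaussian state with the same $G$, the values of $\phi$ and $\nabla\phi$ at a point are independent. Its density (2.2) is $\frac34\langle g_+\rangle\langle p\rangle$, which is of order $\sqrt n\gg n$. It is $F$ that tells the two states apart.

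### 5.3 Defects formed in a quench

We now show that the bounds close for a network produced by the Kibble mechanism. We work in the overdamped limit of (2.1), which after rescaling time is $\dot\phi=f$ on $\mathbb R^D$. Here $F=\frac12\partial_tG$, so only the equal-time correlator $G(k,t)$ is needed.

The initial field is centred, homogeneous and Gaussian. Its spectrum $G_0$ is bounded, compactly supported, and bounded below by a positive constant near $k=0$. This includes the vacuum spectrum used in [5], with a cutoff and at any coupling. For small initial amplitude, the formation of the walls was analysed in [15]. We need no smallness.

**Theorem 3 (quench).** *In every dimension, $\int_1^\infty E\,dt=\infty$, and there is a constant $C$ such that for all $T\ge1$*

$$
\int_1^TQ\,dt\le\Big(\frac D2+2\Big)\int_1^T\frac{E}{t}\,dt+C .
\tag{5.1}
$$

*Hence $\int_1^TQ\,dt\big/\int_1^TE\,dt\to0$ as $T\to\infty$.*

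In particular, for any $\varepsilon>0$, the times at which $Q>\varepsilon E$ carry a vanishing fraction of $\int_1^TE\,dt$.

*Proof.* The idea is that a large $Q$ makes the network unstable, while its mean response to the initial data can grow only polynomially.

The comparison principle gives $|\phi|\le(1-e^{-4t})^{-1/2}$ and $|\phi|\le e^{2t}e^{t\Delta}|\phi_0|$. By parabolic regularity, $\phi$ and each of its derivatives are bounded by constants for $t\ge\frac12$. Write

$$
e=\tfrac12(p^2+g^2),\qquad R=\langle f^2\rangle=-\dot E,\qquad Y=\langle V'f\rangle=\tfrac d{dt}\langle V\rangle .
$$

*Step 1: the response is polynomially bounded.* Let $\psi$ solve $\dot\psi=\Delta\psi-V''(\phi)\psi$ with $\psi=1$ at $t=0$. Since $V''\ge-2$, the Feynman–Kac formula gives $0<\psi\le e^{2t}$. Jensen's inequality in the same formula gives $\langle\ln\psi(1)\rangle\ge-\int_0^1\langle V''\rangle\,dt>-\infty$.

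Choose a Schwartz function $h_1\ge0$ with compactly supported Fourier transform and $h_1\ge1$ on $|x|\le4$. For a given large $t$, put $h(x)=h_1(x/t)$, and let $\psi_h$ solve the linearised equation with initial value $h$. Gaussian integration by parts gives

$$
\langle\psi_h(0,t)\rangle\le\langle\phi(0,t)^2\rangle^{1/2}\Big(\int_k\frac{|\hat h|^2}{G_0}\Big)^{1/2}\le Ct^{D/2}.
$$

The heat kernel at time $t$ has mass at most $2^De^{-3t}$ outside $|x|\le4t$. Therefore $\psi(0,t)\le\psi_h(0,t)+2^De^{-t}$, and

$$
\langle\psi(t)\rangle\le Ct^{D/2}\qquad(t\ge1).
\tag{5.2}
$$

*Step 2: $Q$ forces the response to grow.* We use the logarithmic form of the variational principle for a principal eigenvalue [16], with the energy density as weight. For $0<\epsilon\le1$, set $\ell=\ln(\psi+\epsilon)$ and $\theta=\psi/(\psi+\epsilon)$. All derivatives of $\ell$ are bounded for $1\le t\le T$, and

$$
\dot\ell=\Delta\ell+|\nabla\ell|^2-\theta V'',\qquad \dot e=\nabla\cdot(f\nabla\phi)-f^2 .
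$$

Integrating by parts,

$$
\frac d{dt}\langle e\ell\rangle+\langle f^2\ell\rangle
=\big\langle e|\nabla\ell|^2-(\nabla e+f\nabla\phi)\cdot\nabla\ell-\theta eV''\big\rangle .
$$

Now $\nabla e+f\nabla\phi=(\nabla^2\phi+fI)\nabla\phi+g\nabla g$. Young's inequality bounds the right side from below by $-\frac12Z+\langle(1-\theta)eV''\rangle$, where

$$
Z=\big\langle|\nabla^2\phi+fI|^2+V''p^2\big\rangle+S,\qquad S=\big\langle|\nabla g|^2+V''g^2\big\rangle .
$$

Further integrations by parts give

$$
\langle|\nabla^2\phi|^2+V''p^2\rangle=\langle f\Delta\phi\rangle=R+Y,
$$

$$
R=\langle(\Delta\phi)^2+2V''p^2+V'^2\rangle,\qquad Y=-\langle V''p^2+V'^2\rangle .
$$

Inserting $V'=-2\phi g$ and $V''=6\phi^2-2$, and comparing with (4.2), we find $2Q=\frac52R+Y-S$. So $Z=(D+\frac{11}2)R+4Y-2Q$, and

$$
Q\le\frac d{dt}\langle e\ell\rangle+\langle f^2\ell\rangle+2Y+\Big(\frac D2+\frac{11}4\Big)R-\langle(1-\theta)eV''\rangle .
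\tag{5.3}
$$

*Step 3: integration in time.* Integrate (5.3) over $[1,T]$. The terms $Y$ and $R$ are derivatives of bounded quantities. By Step 1, $-\langle e\ell\rangle$ at $t=1$ is bounded above uniformly in $\epsilon$. The last term tends to zero as $\epsilon\to0$, by dominated convergence.

Put $A=D/2+2$. Since $\ell\le A\ln t+(\psi+1)t^{-A}$, the bound (5.2) gives

$$
\langle e\ell\rangle(T)+\int_1^T\langle f^2\ell\rangle\,dt
\le A\Big(E(T)\ln T-\int_1^T\dot E\ln t\,dt\Big)+C
=A\int_1^T\frac Et\,dt+C .
$$

This proves (5.1).

*Step 4: $E$ is not integrable.* Suppose that $\int_1^\infty E\,dt<\infty$. Then $E\to0$, because $E$ decreases. The field $s=P_1(\phi)$ satisfies

$$
\langle|\dot s|\rangle\le\tfrac32\sqrt{2ER}\le\tfrac34(2E+R),
$$

which is integrable in time. So $s(x,t)$ converges in mean to a limit $s_\infty(x)$.

Since $\langle g^2\rangle\to0$, this limit takes the values $\pm1$. Since $\langle|\nabla s|\rangle=2n\le\frac32E\to0$, it does not depend on $x$. It is thus a translation-invariant function of the initial field. A Gaussian field with a spectral density is ergodic, so $s_\infty$ is a deterministic constant. The $Z_2$ symmetry forces that constant to vanish, which is a contradiction.

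Finally, $\int_1^\infty E\,dt=\infty$ implies $\int_1^TE\,dt/t=o\big(\int_1^TE\,dt\big)$. The last assertion then follows from (5.1). ∎

## 6. Conclusion

Two-point functions bound the defect density from both sides in every homogeneous state of $\phi^4$ theory, in any dimension. One measurable number, $Q$, bounds the error of the count, its dependence on the counting threshold, and the failure of the correlator to factorise. The calibrated fit of [5] can thus be replaced by the explicit inequality (3.4), which also holds in the cutoff quantum theory. For an overdamped quench at arbitrary coupling, the count and the factorisation become exact at late times, in the averaged sense of Theorem 3.

The result also gives a test for truncated 2PI or Schwinger–Dyson evolution. If a truncation produces $Q<0$, no state of the theory has those correlators.

Several questions remain. For finite $\Gamma$, Theorems 1 and 2 hold at every time, but we have not proved that $Q/E$ becomes small, so this must be read off from the correlators. We have not derived the universal dependence on $k/n$ reported in [5], which our count does not require. The bounds are formulated with continuum derivatives, and a finite-difference lattice introduces errors that we have not estimated. They also widen when short-wavelength fluctuations are strong, so a renormalised version would be valuable, as would an extension to vortices and monopoles.
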